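\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\dx}{\Delta x}
\newcommand{\dt}{\Delta t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iph}{{i+1/2}}
\newcommand{\imh}{{i-1/2}}

\title{A fully well-balanced and entropy-stable scheme for the Euler equations with gravity: beyond isentropic steady solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
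We construct an explicit three-point scheme for the Euler equations with gravity and a general equation of state. It is consistent, has locally Lipschitz fluxes, keeps density and pressure positive, conserves the total energy, and satisfies all fully discrete entropy inequalities under an explicit CFL condition. It needs no prior knowledge of the equilibrium. It preserves exactly all isentropic equilibria, transonic ones included, on every mesh, and every piecewise H\"older steady solution on all sufficiently fine meshes. This covers arbitrary stratifications and stationary shocks. Any other modulus of continuity may be prescribed instead, and we prove that some modulus has to be. The hydrostatic results extend to polyhedral meshes. In contrast, no local conservative scheme with consistent Lipschitz fluxes preserves all smooth two-dimensional steady flows.
\end{abstract}

\section{Introduction}

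This paper deals with finite volume schemes for the Euler equations in a given gravitational potential. Such a scheme should
\begin{align}
&\text{keep the density and the pressure positive,}\tag{a}\label{a}\\
&\text{satisfy every entropy inequality at the fully discrete level,}\tag{b}\label{b}\\
&\text{leave the steady solutions unchanged, without knowing them in advance.}\tag{c}\label{c}
\end{align}
Without gravity, \eqref{a} and \eqref{b} are classical \cite{HLL,Bouchut}. Adding \eqref{c} is difficult for two reasons. A smooth steady solution dissipates no entropy, so that \eqref{b} leaves no margin near it. Moreover, the steady solutions form an infinite-dimensional family, since a gas at rest may be stratified in any way.

Existing schemes meet parts of this program. Those of \cite{DZBK,KM} preserve a fixed discretization of the hydrostatic equation, and the first of them is entropy-stable. Moving equilibria are preserved in \cite{GK,ZXX}, where the aim is \eqref{c} rather than \eqref{b}. The discontinuous Galerkin method of \cite{LGJZ} preserves an arbitrary equilibrium, which must be supplied, and satisfies one semi-discrete entropy inequality. The recent schemes of \cite{Artiano,FMT} combine entropy stability or invariant domains with the preservation of particular atmospheres at rest.

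The closest work is that of Berthon, Michel-Dansac and Thomann \cite{BMT} on the ideal gas, extended to general equations of state in \cite{MT}. Their main theorem states consistency, \eqref{a}, \eqref{b}, and \eqref{c} for \emph{isentropic} equilibria. It covers neither the other atmospheres at rest nor stationary shocks, and their scheme does not conserve the total energy. In addition, with the formulas as printed in \cite{BMT}, the entropy inequality fails for a uniform gas at rest (Remark~\ref{rem:counter}). We therefore use none of the results of these two papers.

Our main result, Theorem~\ref{th:main}, gives \eqref{a}, \eqref{b} and \eqref{c} together, for a general equation of state and with conservation of the total energy. The steady solutions may be non-isentropic and discontinuous. They are only required to have a prescribed modulus of continuity between their jumps, and Proposition~\ref{pr:baire} shows that this requirement cannot be removed.

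The construction rests on two ideas. First, the momentum source may take any value in a small interval, as for dry friction. Second, the fluid may change its specific volume while crossing an interface, by an amount which a convexity argument determines explicitly. Several ingredients are borrowed. The Godunov-type framework is that of \cite{HLL}, with the wave pattern used in \cite{BMT}. Without change of volume, our flux is essentially the acoustic--transport flux of \cite{BTKP}, which is built on the Suliciu relaxation \cite{Bouchut}. Set-valued sources are used for physical Coulomb friction in \cite{Bouchut}, and dissipative standing waves for nozzle flows in \cite{CSS}.

Section~\ref{sec:model} presents the equations and their steady solutions. In Section~\ref{sec:scheme} we derive the scheme and prove its properties. Section~\ref{sec:opt} shows in which respects they are optimal, and Section~\ref{sec:multi} treats several space dimensions.

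\section{The model equations}\label{sec:model}

\subsection{The Euler equations with gravity}

Given a Lipschitz potential $\varphi:\R\to\R$, we consider
\begin{equation}\label{eq:euler}
\pd_tW+\pd_xF(W)=-\varphi'\,(0,\rho,q),\qquad W=(\rho,q,E),\qquad F(W)=\big(q,\;P,\;(E+p)u\big),
\end{equation}
where $q=\rho u$, $P=\rho u^2+p$ and $E=\rho e+\rho u^2/2$. We write $\tau=1/\rho$ and $H=(E+p)/\rho+\varphi$.

As in \cite{BMT,MT}, $s$ denotes the opposite of the physical specific entropy. The equation of state is a $C^3$ function $e(\tau,s)$ on $(0,\infty)\times\R$ with positive definite Hessian. We assume that $e(\tau,\cdot)$ maps $\R$ onto $(0,\infty)$ and that
\[
p=-\pd_\tau e>0,\qquad T=-\pd_se>0 .
\]
The speed of sound is given by $c^2=\tau^2\pd_{\tau\tau}e$. The ideal gas corresponds to $e=\exp(-s)\tau^{1-\gamma}/(\gamma-1)$ with $\gamma>1$.

The set of admissible states $\Omega=\{\rho>0,\ E-q^2/(2\rho)>0\}$ is convex. Entropy solutions satisfy
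\begin{equation}\label{eq:entropy}
\pd_t\big(\rho\eta(s)\big)+\pd_x\big(q\eta(s)\big)\le0\qquad\text{for all smooth $\eta$ with }\eta'\ge0,\ \eta''\ge0 .
\end{equation}
For such $\eta$, the function $W\mapsto\rho\eta(s)$ is convex on $\Omega$, and strictly so if $\eta'>0$. Indeed, $s$ is a strictly convex function of $(1/\rho,q/\rho,E/\rho)$, and multiplying such a function by $\rho$ gives a strictly convex function of $W$; see \cite[Section 1.4]{Bouchut}.

\subsection{Steady solutions}

A \emph{steady solution} is a locally bounded measurable function $W:\R\to\Omega$ such that
\begin{equation}\label{eq:steady}
q\text{ and }qH\text{ are constant},\qquad qs\text{ is non-increasing},\qquad P(y)-P(x)=-\int_x^y\rho\varphi'\quad\text{for all }x<y.
\end{equation}
This is the integrated, time-independent form of \eqref{eq:euler}--\eqref{eq:entropy}. It allows stationary shocks and contacts.

An \emph{isentropic equilibrium} is a continuous steady solution with $q$, $H$ and $s$ constant. Every smooth steady solution with $q\neq0$ is of this kind, whether subsonic, supersonic or transonic. A \emph{hydrostatic equilibrium} is a steady solution with $u=0$. It is \emph{polytropic} if $p\rho^{-\Gamma}$ is constant for some $\Gamma\ne0$.

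For two values $X_L$ and $X_R$, we set $[X]=X_R-X_L$ and $\bar X=(X_L+X_R)/2$.

\begin{lemma}\label{lem:samples}
Let $W_L$ and $W_R$ be the values of a steady solution at $x_L<x_R$, and let $V=\int_{x_L}^{x_R}|\varphi'|$. The inequality
\begin{equation}\label{eq:tol}
\big|[P]+\bar\rho[\varphi]\big|\le V\Big(\tfrac12\big|[\rho]\big|+2\eps\bar\rho\Big)
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item $\eps=0$ and $W$ is an isentropic or a polytropic equilibrium. Then $p=\mathsf p(\tau)$ along the solution, where $\mathsf p$ is the isentrope or the polytrope, and we also have
\begin{equation}\label{eq:baro}
\bar\tau[P]+[\varphi]+\bar p[\tau]-\int_{\tau_L}^{\tau_R}\mathsf p(\tau)\,d\tau=0 .
\end{equation}
\item $\eps=0$ and $W$ is hydrostatic, with $\rho$ a monotone function of $\varphi$.
\item Each $x\in[x_L,x_R]$ satisfies $|\rho(x)-\rho_K|\le2\eps\bar\rho$ for $K=L$ or $K=R$.
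\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $P=q^2\tau+\mathsf p(\tau)$, and $B(\tau)+\varphi$ is constant for a function $B$ with $B'=\tau(q^2+\mathsf p')$. Integrating $B'$ by parts gives \eqref{eq:baro}. Moreover,
\[
[P]+\bar\rho[\varphi]=\int_{\tau_L}^{\tau_R}\Big(\frac1\tau-\bar\rho\Big)B'(\tau)\,d\tau,\qquad\text{with }\Big|\frac1\tau-\bar\rho\Big|\le\tfrac12\big|[\rho]\big| .
\]
The continuous function $\tau(x)$ reaches the values between $\tau_L$ and $\tau_R$ in order. Hence the variation of $B$ between them is at most $V$, and \eqref{eq:tol} follows.

In the second case, $[P]=-\int_{\varphi_L}^{\varphi_R}\rho\,d\varphi$, and the integrand lies between $\rho_L$ and $\rho_R$. In the third case, we use $[P]+\bar\rho[\varphi]=-\int_{x_L}^{x_R}(\rho-\bar\rho)\varphi'$.
\end{proof}

\section{The numerical scheme}\label{sec:scheme}

We use a uniform mesh with cell centers $x_i$ and step $\dx$. The data at the interface $x_\iph$ are $W_L=W_i^n$, $W_R=W_{i+1}^n$, $\varphi_L=\varphi(x_i)$, $\varphi_R=\varphi(x_{i+1})$ and $V=\int_{x_i}^{x_{i+1}}|\varphi'|\ge|[\varphi]|$. We write $z_+=\max(z,0)$, and $\Pi_J$ is the projection onto an interval $J$.

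\subsection{The approximate Riemann solver}

The solver consists of the states $W_L,W_L^*,W_R^*,W_R$, separated by waves of speeds $-\lambda$, $0$ and $\lambda$. It is determined by $\lambda$ and by the fluxes $\F_L$ and $\F_R$ on the two sides of the standing wave:
\begin{equation}\label{eq:star}
W_L^*=W_L-\frac{\F_L-F(W_L)}\lambda,\qquad W_R^*=W_R+\frac{\F_R-F(W_R)}\lambda .
\end{equation}
The associated scheme is
\begin{equation}\label{eq:scheme}
\begin{aligned}
W_i^{n+1}&=W_i^n-\frac\dt\dx\big(\F_{L,\iph}-\F_{R,\imh}\big)\\
&=W_i^n+\frac\dt\dx\Big(\lambda_\iph\big(W^*_{L,\iph}-W_i^n\big)+\lambda_\imh\big(W^*_{R,\imh}-W_i^n\big)\Big),
\end{aligned}
\end{equation}
under the CFL condition
\begin{equation}\label{eq:cfl}
\dt\,(\lambda_\imh+\lambda_\iph)\le\dx\qquad\text{for all }i.
\end{equation}

\subsection{The source term}

The momentum component of $\F_R-\F_L$ will be selected in an interval $I=[S^-,S^+]$. Our main choice depends on a parameter $\eps\in[0,1]$:
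\begin{equation}\tag{A}\label{A}
S^\pm=-\bar\rho[\varphi]\pm V\Big(\tfrac12\big|[\rho]\big|+2\eps\bar\rho\Big).
\end{equation}
We treat at the same time a single-valued variant, for which we set $\eps=0$:
\begin{equation}\tag{B}\label{B}
S^-=S^+=-\bar\rho[\varphi]+\zeta[\rho],\qquad \zeta=\Pi_{[-V/2,V/2]}\Big(\frac{[\rho][\varphi]/4+\bar p-\hat p}{\bar\rho}\Big).
\end{equation}
In general, $\hat p=\int_0^1p(\tau_L+\xi[\tau],\bar s)\,d\xi$. For the ideal gas we take instead $\hat p=(p\tau)^{\ln}/\tau^{\ln}$, where $X^{\ln}=[X]/[\log X]$ is the logarithmic mean. Thus $\hat p[\tau]=\int_{\tau_L}^{\tau_R}\mathsf p$ along every isentrope and, for the ideal gas, along every polytrope. Both choices satisfy $|S^\pm|\le2V(\rho_L+\rho_R)$.

\begin{definition}\label{def:pair}
The pair $(W_L,W_R)$ is \emph{steady} if $q_L=q_R=:q$, $\;q[H]=0$, $\;q[s]\le0$ and $[P]\in I$.
\end{definition}

\begin{lemma}\label{lem:pairs}
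With \eqref{A}, the pair is steady in all three cases of Lemma~\ref{lem:samples}. With \eqref{B}, it is steady for all isentropic equilibria and, for the ideal gas, for all polytropic equilibria.
\end{lemma}

\begin{proof}
By \eqref{eq:steady}, only $[P]\in I$ has to be checked. For \eqref{A}, this is \eqref{eq:tol}. For \eqref{B}, note that $\bar\rho-1/\bar\tau=[\rho]^2/(4\bar\rho)$ and $[\tau]/\bar\tau=-[\rho]/\bar\rho$. Then \eqref{eq:baro} reads $[P]+\bar\rho[\varphi]=z[\rho]$, where $z$ is the argument of the projection in \eqref{B}. By \eqref{eq:tol}, either $[\rho]=0$ or $|z|\le V/2$. In both cases $z[\rho]=\zeta[\rho]$.
\end{proof}

\subsection{Determination of the fluxes}

Define $\nu>0$, $a_K$ for $K\in\{L,R\}$, and $m$ by
\begin{equation}\label{eq:nu}
\nu^2=\max\Big(u_L^2,\,u_R^2,\,c_L^2,\,c_R^2,\,\frac{|[p]|}{\rho_L+\rho_R}+2V\Big),\qquad a_K=\nu\rho_K,\qquad m=\min(q_L,q_R)_+ .
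\end{equation}
Note that $m\tau_K\le\nu$, that is, $m\le a_K$.

We first describe a flow from left to right. A mass flux $f$ leaves the left cell with specific volume $\tau_L$. It enters the right cell with a specific volume $\tau$ and a velocity $w$. The two cells react through acoustic waves, with interface velocities $v_K$ and pressures $\pi_K$. We set
\begin{equation}\label{eq:vpi}
\begin{gathered}
v_L=f\tau_L,\qquad v_R=f\tau,\qquad d_K=v_K-u_K,\qquad w=u_L+m(\tau-\tau_L),\\
\pi_L=p_L-a_Ld_L,\qquad\pi_R=p_R+a_Rd_R .
\end{gathered}
\end{equation}
This process requires a momentum source $\Sigma$. The energy per unit mass that it lacks in order to be isentropic is $\Psi$. Both are affine in $f$:
\begin{align}
\Sigma(f,\tau)&:=\pi_R-\pi_L+f(w-u_L)=S_0+fM(\tau),\label{eq:Sigma}\\
\Psi(f,\tau)&:=e(\tau,s_L)-e_L+\tfrac12(w^2-u_L^2)+\pi_R\tau-\pi_L\tau_L+[\varphi]=A(\tau)+fN(\tau),\label{eq:Psi}
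\end{align}
where $A(\tau)=\Psi(0,\tau)$ and
\[
S_0=[p]-\nu(q_L+q_R),\qquad M(\tau)=(a_L-m)\tau_L+(a_R+m)\tau>0,\qquad N(\tau)=a_L\tau_L^2+a_R\tau^2>0 .
\]
Thus $\Sigma\in I$ if and only if $f^-(\tau)\le f\le f^+(\tau)$, where $f^\pm(\tau)=(S^\pm-S_0)/M(\tau)$.

Let $\psi(\tau)=\Psi(f^-(\tau),\tau)$. Since $\Psi(f,\tau_L)=\tau_L\Sigma(f,\tau_L)+[\varphi]$, we have
\begin{equation}\label{eq:psiL}
\psi(\tau_L)=\tau_LS^-+[\varphi]=\big|[\tau]\big|\,\beta-\eps V(1+\rho_R\tau_L),
\end{equation}
where
\[
\beta=-\tfrac12\rho_R\big(V+[\varphi]\operatorname{sgn}[\rho]\big)\le0\quad\text{for \eqref{A}},\qquad
\beta=\rho_R\big(\zeta-\tfrac12[\varphi]\big)\operatorname{sgn}[\rho]\quad\text{for \eqref{B}}.
\]
We put $\chi=|[\tau]|\,\beta_+$. Then $\chi=0$ for \eqref{A}, and for both choices
\begin{equation}\label{eq:chi}
\psi(\tau_L)\le\chi-\eps V,\qquad0\le\chi\le\rho_RV\big|[\tau]\big| .
\end{equation}

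\paragraph{The specific volume.}
Let
\[
\kappa=\tfrac12\min_{0\le\xi\le1}\pd_{\tau\tau}e(\tau_L+\xi[\tau],s_L)>0,\qquad\alpha=\frac{(S^--S_0)_+}{3\nu(a_L+a_R)} .
\]
By \eqref{eq:nu}, $S^--S_0\le2\nu^2(\rho_L+\rho_R)$, so that $\alpha\le2/3$. If $[\tau]\neq0$, we define
\begin{equation}\label{eq:tau}
\theta_0=\Pi_{[0,1]}\Big(\frac{\psi(\tau_R)}{\kappa[\tau]^2+\eps V}\Big),\qquad
\tau^\star=\Pi_{[\alpha\tau_L,\,\tau_L/\alpha]}\big(\tau_R-\theta_0[\tau]\big)=:\tau_R-\theta[\tau],
\end{equation}
with $1/0=\infty$. The second projection moves its argument towards $\tau_L$, so $\theta_0\le\theta\le1$. Its only purpose is to bound the wave speeds near vacuum. If $[\tau]=0$, we set $\tau^\star=\tau_L$ and $\theta_0=\theta=0$.

\begin{lemma}\label{lem:key}
If $S^->S_0$, then $\psi(\tau^\star)\le\theta\chi$.
\end{lemma}

\begin{proof}
If $[\tau]=0$, this follows from \eqref{eq:chi}. Otherwise, write $\psi=A+(S^--S_0)N/M$. Since $M$ is affine and positive, $1/M$ and $\tau^2/M$ are convex, and so is $N/M$. Moreover, $A''=\pd_{\tau\tau}e+m^2\ge2\kappa$ between $\tau_L$ and $\tau_R$. Hence
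\[
\psi(\tau^\star)\le\theta\psi(\tau_L)+(1-\theta)\psi(\tau_R)-\theta(1-\theta)\kappa[\tau]^2 .
\]
Using \eqref{eq:chi} and $\theta\ge\theta(1-\theta)$, we get
\[
\psi(\tau^\star)-\theta\chi\le(1-\theta)\Big(\psi(\tau_R)-\theta\big(\kappa[\tau]^2+\eps V\big)\Big).
\]
If $\theta=1$, the right-hand side vanishes. If $\theta<1$, then $\theta_0<1$, and it is non-positive because $\theta\ge\theta_0$.
\end{proof}

\paragraph{The mass flux.}
Let $f^e=(\theta\chi-A(\tau^\star))/N(\tau^\star)$ be the largest $f$ such that $\Psi(f,\tau^\star)\le\theta\chi$. We define
\begin{equation}\label{eq:f}
f_\to=\Big(\Pi_{[f^-(\tau^\star),\,f^+(\tau^\star)]}\min(m,f^e)\Big)_+ .
\end{equation}
Flows from right to left are obtained by reflection. With $\check W=(\rho,-q,E)$, the reflected data are $(\check W_R,\check W_L,\varphi_R,\varphi_L)$. Reflection leaves $\nu$ unchanged, and turns $S_0$ and $S^\pm$ into $-S_0$ and $-S^\mp$. We denote by $f_\leftarrow$ the value of \eqref{eq:f} for the reflected data.

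\begin{lemma}\label{lem:f}
At most one of $f_\to$ and $f_\leftarrow$ is positive. If $f_\leftarrow=0$, then for $(f,\tau)=(f_\to,\tau^\star)$ we have
\[
\Sigma\in I,\qquad0\le v_L,v_R\le3\nu,\qquad\text{and}\qquad\Psi\le\theta\chi\ \text{ if }f>0 .
\]
\end{lemma}

\begin{proof}
If $f_\to>0$, then $S_0<S^+$, and either $S_0<S^-$ or $q_L,q_R>0$. If $f_\leftarrow>0$, then $S_0>S^-$, and either $S_0>S^+$ or $q_L,q_R<0$. These two statements are incompatible.

If $f_\to=0$, then $f^-\le0$, that is, $S_0\ge S^-$. Likewise, $f_\leftarrow=0$ gives $S_0\le S^+$. So $\Sigma=S_0\in I$ when both vanish.

Now let $f=f_\to>0$. Then $f\in[f^-,f^+]$, so $\Sigma\in I$, and there are two cases. If $f\le\min(m,f^e)$, then $\Psi\le\theta\chi$ and $v_K\le m\max(\tau_L,\tau_R)\le\nu$. Otherwise $f=f^-(\tau^\star)>0$. Then $S^->S_0$, and Lemma~\ref{lem:key} gives $\Psi\le\theta\chi$. Moreover,
\[
(a_L-m)v_L+(a_R+m)v_R=S^--S_0=3\nu\alpha(a_L+a_R),
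\]
so $\min(v_L,v_R)\le3\nu\alpha$. Since $v_R/v_L\in[\alpha,1/\alpha]$, we conclude that $\max(v_L,v_R)\le3\nu$.
\end{proof}

\paragraph{The fluxes.}
If $f_\leftarrow=0$, we evaluate \eqref{eq:vpi}--\eqref{eq:Sigma} at $(f,\tau)=(f_\to,\tau^\star)$ and set
\begin{equation}\label{eq:flux}
\F_L=v_LW_L+(0,\pi_L,\pi_Lv_L),\qquad\F_R=\F_L+\big(0,\ \Sigma,\ -f([\varphi]-\theta\chi)\big).
\end{equation}
If $f_\to=0$, we compute the fluxes $\F'_L,\F'_R$ of the reflected data by \eqref{eq:flux}, and set $\F_L=-\check\F'_R$ and $\F_R=-\check\F'_L$. When $f_\to=f_\leftarrow=0$, both rules give
\begin{equation}\label{eq:wall}
\F_L=(0,p_L+\nu q_L,0),\qquad\F_R=(0,p_R-\nu q_R,0).
\end{equation}
The solver is therefore invariant under reflection, and in the proofs we may assume that $f_\leftarrow=0$.

\paragraph{The wave speed.}
The fluxes do not depend on $\lambda$, which we choose last:
\begin{equation}\label{eq:lambda}
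\lambda=\max_{K\in\{L,R\}}\Big(|u_K|+2|d_K|+\max\Big(\nu,\frac{\hat c_K^2}\nu\Big)\Big),\qquad
\hat c_K^2=\tau_K^2\max_{|\tau/\tau_K-1|\le\frac{|d_K|}{\nu+|d_K|}}\pd_{\tau\tau}e(\tau,s_K).
\end{equation}

\begin{remark}
For equal states and $V=0$, one finds $\lambda=|u|+\max(|u|,c)$. For the ideal gas, all formulas are in closed form and $\hat c_K^2=c_K^2(1+|d_K|/\nu)^{\gamma+1}$. Since $|d_K|\le4\nu$ by Lemma~\ref{lem:f}, we get
\[
\lambda\le C_\gamma\Big(\max_K(|u_K|+c_K)+\sqrt V\Big)
\]
for all admissible data, however close to vacuum.
\end{remark}

\subsection{Positivity and entropy stability}

We begin with a single acoustic wave.

\begin{lemma}\label{lem:acoustic}
Let $W\in\Omega$, $d\in\R$ and $\sigma=\pm1$. Set $v=u+d$ and $\pi=p-\sigma\nu\rho d$, and define $\hat c$ as in \eqref{eq:lambda}. If $\mu\ge|d|+\max(\nu,\hat c^2/\nu)$, then
\[
\mu W-\sigma\,(0,\ \pi-p,\ \pi v-pu)=(\mu+\sigma d)\,W^a,
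\]
where $W^a\in\Omega$, $\;s(W^a)\le s(W)$ and $(\mu+\sigma d)\rho^a=\mu\rho$.
\end{lemma}

\begin{proof}
Dividing the components by the mass $\mu\rho$, we find
\[
\tau^a=\tau\Big(1+\frac{\sigma d}\mu\Big),\qquad u^a=u+\frac{\nu d}\mu,\qquad e^a=e-p(\tau^a-\tau)+\frac{\nu d^2}\mu-\frac{\nu^2d^2}{2\mu^2}.
\]
Since $|d|/\mu\le|d|/(\nu+|d|)$, Taylor's formula gives $e(\tau^a,s)\le e-p(\tau^a-\tau)+\hat c^2d^2/(2\mu^2)$. Therefore
\[
e^a-e(\tau^a,s)\ge\frac{d^2}{2\mu^2}\big(2\nu\mu-\nu^2-\hat c^2\big)\ge0 .
\]
As $e(\tau^a,\cdot)$ is positive and decreasing, $W^a\in\Omega$ and $s(W^a)\le s$.
\end{proof}

\begin{lemma}\label{lem:entropy}
The states $W_L^*$ and $W_R^*$ belong to $\Omega$. Let $\eta$ be as in \eqref{eq:entropy}, $U=\rho\eta(s)$ and $\G=f_\to\eta(s_L)-f_\leftarrow\eta(s_R)$. Then
\begin{equation}\label{eq:half}
\lambda\big(U(W_L^*)-U(W_L)\big)\le q_L\eta(s_L)-\G,\qquad\lambda\big(U(W_R^*)-U(W_R)\big)\le\G-q_R\eta(s_R).
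\end{equation}
\end{lemma}

\begin{proof}
Assume that $f_\leftarrow=0$. By \eqref{eq:star} and \eqref{eq:flux},
\[
\lambda W_L^*=(\lambda-d_L)W_L-(0,\ \pi_L-p_L,\ \pi_Lv_L-p_Lu_L).
\]
By \eqref{eq:lambda}, Lemma~\ref{lem:acoustic} applies with $\sigma=1$ and $\mu=\lambda-d_L$. It gives $W_L^*\in\Omega$, $s(W_L^*)\le s_L$ and $\lambda\rho_L^*=\lambda\rho_L+q_L-f$. The first inequality follows.

If $f>0$, let $W^c$ be the state with specific volume $\tau^\star$, velocity $w$ and specific internal energy $e(\tau^\star,s_L)+\theta\chi-\Psi$. By Lemma~\ref{lem:f}, $W^c\in\Omega$ and $s(W^c)\le s_L$. The definitions \eqref{eq:Sigma} and \eqref{eq:Psi} show that
\[
\F_R=v_RW^c+(0,\pi_R,\pi_Rv_R).
\]
For $f=0$, the same identity holds without the first term. Lemma~\ref{lem:acoustic}, with $\sigma=-1$ and $\mu=\lambda-u_R$, now yields
\[
\lambda W_R^*=v_RW^c+(\lambda-u_R)W_R+(0,\ \pi_R-p_R,\ \pi_Rv_R-p_Ru_R)=v_RW^c+(\lambda-v_R)W^a .
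\]
Here $0\le v_R<\lambda$, so $W_R^*$ is a convex combination of admissible states. The two terms carry the masses $f$ and $\lambda\rho_R-q_R$. By convexity of $U$,
\[
\lambda U(W_R^*)\le f\eta(s_L)+(\lambda\rho_R-q_R)\eta(s_R),
\]
which is the second inequality.
\end{proof}

\subsection{Well-balancedness}

\begin{lemma}\label{lem:wb}
If the pair is steady, then $\F_L=F(W_L)$ and $\F_R=F(W_R)$. With \eqref{A}, the converse also holds.
\end{lemma}

\begin{proof}
If $q=0$, then $m=0$ and $S_0=[P]\in I$. Thus $f_\to=f_\leftarrow=0$, and \eqref{eq:wall} gives the result.

By reflection, it remains to consider $q>0$, for which $m=q$. At $(f,\tau)=(q,\tau_R)$, we have $v_K=u_K$, $\pi_K=p_K$ and $w=u_R$. Since $[H]=0$ and $s_R\le s_L$,
\[
\Sigma(q,\tau_R)=[P]\in I,\qquad\Psi(q,\tau_R)=e(\tau_R,s_L)-e(\tau_R,s_R)+[H]\le0 .
\]
The first relation gives $f^-(\tau_R)\le q\le f^+(\tau_R)$. As $\Psi$ increases with $f$, the second one gives $\psi(\tau_R)\le0$, so $\theta_0=0$.

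Next, $S^--S_0\le qM(\tau_R)=q(2\nu+[u])\le3\nu q$. Therefore
\[
\alpha\le\frac q{\nu(\rho_L+\rho_R)}\le\frac{\min(\rho_L,\rho_R)}{\max(\rho_L,\rho_R)} ,
\]
so that $\tau^\star=\tau_R$ and $\theta=0$. It follows that $f^e\ge q$ and $f_\to=q$. Then \eqref{eq:flux} gives $\F_L=F(W_L)$ and $\F_R=F(W_L)+(0,[P],-q[\varphi])=F(W_R)$.

Conversely, assume that both equalities hold, with \eqref{A}. Then \eqref{eq:flux} with $\chi=0$ gives $[q]=0$, $[P]=\Sigma\in I$ and $q[H]=0$. Adding the inequalities \eqref{eq:half} for $\eta(s)=s$ gives $q[s]\le0$.
\end{proof}

\subsection{Consistency}

\begin{lemma}\label{lem:lip}
Let $W_L$ and $W_R$ range over a compact subset of $\Omega$, and let $V\le V_0$. Then $\F_L$ and $\F_R$ are Lipschitz functions of $(W_L,W_R)$, uniformly in $[\varphi]$, $V$ and $\eps$. Moreover, for each $\eta$ there is a constant $C$ such that
\begin{align}
|\F_L-F(W_L)|+|\G-q_L\eta(s_L)|&\le C\big(|[W]|+V\big),\label{eq:c1}\\
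\big|\F_R-\F_L+[\varphi](0,\rho_L,q_L)\big|&\le CV\big(|[W]|+V+\eps\big).\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
We use the coordinates $(\tau,u,s)$ and enlarge the compact set to a box. The quantities $\nu,m,\kappa,S^\pm,S_0$ and $\alpha$ are Lipschitz, and $\nu,\kappa,M,N$ are bounded away from zero. Only $\theta_0[\tau]$ and $\theta\chi$ need attention.

Put $t=[\tau]$ and $D=\kappa t^2+\eps V$. We work in one of the convex sets $\{t>0\}$ and $\{t<0\}$, on which $\beta$ is Lipschitz. From \eqref{eq:psiL} and $\psi(\tau_R)-\psi(\tau_L)=t\int_0^1\psi'(\tau_L+\xi t)\,d\xi$, we obtain
\[
\psi(\tau_R)=|t|\,y-\eps Vz,
\]
with $y$ and $z$ bounded and Lipschitz. Where $0<\theta_0<1$, this implies $|ty|\le CD$, and hence, almost everywhere,
\[
|t\,\nabla\theta_0|\le\frac{|t|}D\big(|\nabla(\psi(\tau_R))|+|\nabla D|\big)\le\frac CD\big(|ty|+t^2+\eps V\big)\le C .
\]
Elsewhere $\nabla\theta_0=0$ almost everywhere. So $\theta_0t$ is Lipschitz on each of the two sets. Since $|\theta_0t|\le|t|$, it is Lipschitz on the whole box. So is
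\[
\tau^\star=\max\Big(\alpha\tau_L,\ 1\big/\max\big(1/(\tau_R-\theta_0t),\ \alpha/\tau_L\big)\Big).
\]
The function $\theta\chi=|\tau_R-\tau^\star|\beta_+$ is Lipschitz on each set and is $O(|t|)$, so it is Lipschitz as well.

It follows that $f_\to$ and the expressions \eqref{eq:flux} are Lipschitz for all data. By Lemma~\ref{lem:f}, the actual fluxes are the sum of these expressions and of their reflected versions, minus \eqref{eq:wall}. They are therefore Lipschitz.

For $f_\leftarrow=0$, equations \eqref{eq:vpi} and \eqref{eq:Sigma} give
\[
a_Ld_L+a_Rd_R=\Sigma-[p]-fm(\tau^\star-\tau_L),\qquad d_R-d_L=f(\tau^\star-\tau_L)-[u].
\]
Here $f$ is bounded, $|\Sigma|\le CV$ and $|\tau^\star-\tau_L|\le|[\tau]|$. Hence $|d_K|\le C(|[W]|+V)$, which proves \eqref{eq:c1}. Estimate \eqref{eq:c2} follows from $\Sigma\in I$, from \eqref{eq:chi} and from $f-q_L=\rho_Ld_L$. In the reflected case we get the same bounds with $W_R$ in place of $W_L$, and these are equivalent to the stated ones.
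\end{proof}

\subsection{Summary of the numerical scheme and main properties}

At each interface, one computes $I$ from \eqref{A} or \eqref{B}, then $\tau^\star$ from \eqref{eq:tau}, the mass flux from \eqref{eq:f}, the fluxes from \eqref{eq:flux} and $\lambda$ from \eqref{eq:lambda}. No nonlinear equation is solved, apart from the equation of state.

Let $\omega$ be a modulus of continuity. We call a steady solution \emph{piecewise $\omega$-continuous} if $\R$ splits into finitely many intervals of positive length, on each of which
\[
|\log\rho(x)-\log\rho(y)|\le C\omega(|x-y|)\qquad\text{for }|x-y|\le1 .
\]
We say that a solution is \emph{preserved} if $W_i^n=W(x_i)$ for all $i$ implies $W_i^{n+1}=W_i^n$ for all $i$.

\begin{theorem}\label{th:main}
Under the CFL condition \eqref{eq:cfl}, the scheme \eqref{eq:scheme} with the source \eqref{A} or \eqref{B} has the following properties.
\begin{enumerate}
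\item \emph{Consistency.} The fluxes are locally Lipschitz, uniformly for $\dx\le1$. Let $\dx\to0$ and $\eps\to0$. If the approximate solutions stay in a compact subset of $\Omega$ and converge almost everywhere, as do their initial data, then the limit is a weak solution of \eqref{eq:euler} satisfying \eqref{eq:entropy}.
\item \emph{Positivity.} If $W_i^n\in\Omega$ for all $i$, then $W_i^{n+1}\in\Omega$ for all $i$.
\item \emph{Entropy stability.} For every $\eta$ as in \eqref{eq:entropy},
\[
\rho_i^{n+1}\eta(s_i^{n+1})\le\rho_i^n\eta(s_i^n)-\frac\dt\dx\big(\G_\iph-\G_\imh\big).
\]
\item \emph{Well-balancedness.} If all pairs $(W_i^n,W_{i+1}^n)$ are steady, then $W^{n+1}=W^n$. In particular:
\begin{enumerate}
\item on every mesh, all isentropic equilibria are preserved and, for the ideal gas, all polytropic equilibria;
\item with \eqref{A}, on every mesh, all hydrostatic equilibria whose density is a monotone function of $\varphi$ are preserved;
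\item with \eqref{A} and $\omega(\dx)=o(\eps)$, every piecewise $\omega$-continuous steady solution is preserved on all sufficiently fine meshes.
\end{enumerate}
\item \emph{Conservation.} The mass is updated in conservation form. With \eqref{A}, so is the total energy $E+\rho\varphi$.
\end{enumerate}
\end{theorem}

For instance, the single choice $\eps=1/|\log\dx|$ gives a consistent scheme that preserves every piecewise H\"older steady solution on all sufficiently fine meshes. For piecewise Lipschitz solutions, $\eps=\dx|\log\dx|$ suffices.

\begin{proof}
Under \eqref{eq:cfl}, the second line of \eqref{eq:scheme} expresses $W_i^{n+1}$ as a convex combination of $W_i^n$, $W^*_{L,\iph}$ and $W^*_{R,\imh}$. Lemma~\ref{lem:entropy} then gives property 2. It also gives property 3, by convexity of $U$, since the terms $q_i^n\eta(s_i^n)$ in \eqref{eq:half} cancel.

The first assertion of property 4 is Lemma~\ref{lem:wb}, and (a) and (b) follow from Lemma~\ref{lem:pairs}. For (c), take $\dx\le1$ smaller than the length of every piece. Each $x\in[x_i,x_{i+1}]$ then lies in the same piece as one of the two nodes, with density $\rho_K$. For small $\dx$,
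\[
|\rho(x)-\rho_K|\le\big(\exp(C\omega(\dx))-1\big)\rho_K\le2\eps\bar\rho .
\]
This is the third case of Lemma~\ref{lem:samples}, and Lemma~\ref{lem:pairs} applies.

For property 5, $\F_L$ and $\F_R$ have the same first component $f_\to-f_\leftarrow$. With \eqref{A} we have $\chi=0$, so that $(\F_K)_3+(f_\to-f_\leftarrow)\varphi_K$ takes the same value for $K=L$ and $K=R$. This value is the flux of $E+\rho\varphi$.

Property 1 follows from Lemma~\ref{lem:lip} by the argument of Lax and Wendroff \cite{LW}. We have $V\le C\dx$, and $\dt\le C\dx$ because $\lambda\ge c$. Write \eqref{eq:scheme} with the conservative flux $\F_L$ and the source $(\F_R-\F_L)/\dx$, multiply by a test function, and sum by parts. By \eqref{eq:c1} and \eqref{eq:c2}, we may replace this flux by $F(W_i^n)$ and this source by $-(0,\rho_i^n,q_i^n)[\varphi]/\dx$. The error is at most
\[
C\sum\dt\,\dx\,\big(|W_{i+1}^n-W_i^n|+\dx+\eps\big),
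\]
where the sum runs over the support of the test function. It tends to zero because the approximate solutions converge in $L^1_{\rm loc}$. Since $[\varphi]/\dx\to\varphi'$ in $L^1_{\rm loc}$, we recover \eqref{eq:euler}. The same computation applied to property 3 gives \eqref{eq:entropy}.
\end{proof}

\begin{remark}[Comparison with \cite{BMT}: entropy]\label{rem:counter}
Take a uniform gas at rest and a periodic potential. In the scheme of \cite{BMT}, the quantities $\delta W$ and $S^E$ then vanish. One time step leaves $\rho$ and $E$ unchanged and creates the momentum $-\rho\,\dt\,(\varphi_{i+1}-\varphi_{i-1})/(2\dx)$. The internal energy decreases wherever this is nonzero, so the sum of $\rho s$ over a period increases. This contradicts the stated entropy inequality. The reason is that the entropy of the intermediate states is computed there with an auxiliary quantity $\widetilde{q^2}$ in place of their squared momentum.
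\end{remark}

\begin{remark}[Comparison with \cite{BMT}: steady pairs]
The interface steady solutions of \cite{BMT} are the pairs with equal $q$, $H$ and $s$. By the proofs of Lemmas~\ref{lem:samples} and~\ref{lem:pairs}, such a pair is steady for \eqref{A} and for \eqref{B} as soon as the variation of $B$ between $\tau_L$ and $\tau_R$ is at most $V$. This always holds if $B$ is monotone there, which for the ideal gas means that both states are subsonic or both supersonic. Some restriction is needed for the other pairs. If $\varphi$ is constant and the sonic volume $\tau_*$ lies strictly between $\tau_L$ and $\tau_R$, then $[P]=\int_{\tau_L}^{\tau_R}(1/\tau-1/\tau_*)B'\,d\tau\ne0$, and the pair is not a weak solution.
\end{remark}

\section{Optimality of the well-balanced property}\label{sec:opt}

In this section the gas is ideal. One would like to remove the modulus $\omega$ from Theorem~\ref{th:main}. This is impossible, whatever the stencil and the time discretization.

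\begin{proposition}\label{pr:baire}
Let $\varphi(x)=x$ on $[0,1]$, with nodes $x_i=i/N$. For each $N$, let a scheme be given by a continuous map of $\Omega^{N+1}$ into itself. Assume that every continuous hydrostatic equilibrium is preserved for all large enough $N$. Then some continuous state at rest which is not a steady solution is also preserved for all large enough $N$. In particular, the schemes are not consistent.
\end{proposition}

\begin{proof}
Let $X$ be the set of positive continuous functions on $[0,1]$. It is open in $C[0,1]$, hence a Baire space. With $\rho\in X$ we associate the equilibrium of pressure $1+\int_x^1\rho$. Let $X_n$ be the set of those $\rho$ whose equilibrium is preserved for all $N\ge n$. These sets are closed and cover $X$. So some $X_n$ contains a closed ball, of center $\rho_0$ and radius $r>0$.

For $N\ge n$, the density $\rho_0+r\sin^2(\pi Nx)$ belongs to this ball. At the nodes, its equilibrium coincides with the state
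\[
\rho=\rho_0,\qquad u=0,\qquad p=1+\int_x^1\rho_0+\frac r2(1-x).
\]
This state is thus preserved for all $N\ge n$, although $p'+\rho\varphi'=-r/2$.
\end{proof}

The source \eqref{A} has a price. By Lemma~\ref{lem:wb}, a perturbation of a gas at rest is frozen as long as $[p]$ stays in $I$. For smooth data, $I$ has length $O(\dx^2+\eps\dx)$. Moving pairs with a correspondingly small drop of $s$ are frozen too. The source \eqref{B} is single-valued, but it gives up the conservation of total energy and most stratifications.

For a gas at rest, this price cannot be avoided. If $\varphi$ is monotone between two nodes and $\eps=0$, the endpoints of $I$ are $-\rho_L[\varphi]$ and $-\rho_R[\varphi]$. Every pair at rest with $[p]$ in the interior of $I$ is then sampled from an equilibrium with one suitably placed density jump. So 4(b) allows no smaller interval. More surprisingly, frozen perturbations are already forced by properties 3 and 5. The proof is the classical energy--Casimir argument \cite{HMRW}.

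\begin{proposition}\label{pr:frozen}
Let $W_1,\dots,W_N\in\Omega$ be states at rest such that, for $1\le i<N$,
\begin{equation}\label{eq:open}
s_{i+1}<s_i,\qquad T_{i+1}<\frac{H_{i+1}-H_i}{s_i-s_{i+1}}<T_i .
\end{equation}
Let $W_1',\dots,W_N'\in\Omega$ have the same total energy $\sum(E_i+\rho_i\varphi_i)$, and assume that $\sum\rho_i'\eta(s_i')\le\sum\rho_i\eta(s_i)$ for every $\eta$ as in \eqref{eq:entropy}. Then $W_i'=W_i$ for all $i$.
\end{proposition}

\begin{proof}
By \eqref{eq:open}, there is a smooth convex $\eta$ with $\eta'>0$, $\eta'(s_i)=T_i$ and $\eta(s_i)=-H_i$. The function
\[
\mathcal L_i(W)=E+\rho\varphi_i+\rho\eta(s)
\]
is strictly convex on $\Omega$. Its derivatives in the coordinates $(\rho,u,s)$ are $H+\eta(s)$, $\rho u$ and $\rho(\eta'(s)-T)$, and they vanish at $W_i$. So $W_i$ is its unique minimizer. By assumption, $\sum\mathcal L_i(W_i')\le\sum\mathcal L_i(W_i)$, which concludes the proof.
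\end{proof}

Along a smooth hydrostatic equilibrium, $dH=-T\,ds$. Hence \eqref{eq:open} holds for the point values of any atmosphere in which $s$ and $T$ decrease strictly with height, such as a polytrope with $1<\Gamma<\gamma$. These conditions are open. In a closed column, \emph{every} scheme that conserves the total energy and satisfies all entropy inequalities therefore freezes all small enough density and pressure perturbations of such an atmosphere.

\section{Extension to several dimensions}\label{sec:multi}

Consider a polyhedral mesh with a point $\mathbf x_K$ in each cell $K$. At the face $\sigma$ between $K$ and $K'$, with unit normal $\mathbf n$ pointing out of $K$, we apply the solver to the normal velocities. We take $[\varphi]=\varphi(\mathbf x_{K'})-\varphi(\mathbf x_K)$, and $V$ is the variation of $\varphi$ along the segment $[\mathbf x_K,\mathbf x_{K'}]$. In \eqref{eq:flux}, $W_L$ is now the full state, and the momentum terms $\pi_L$ and $\Sigma$ act along $\mathbf n$. By reflection invariance, the orientation of the face is irrelevant. Writing $\F_{K,\sigma}$ for $\F_L$, the scheme is
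\begin{equation}\label{eq:multi}
W_K^{n+1}=W_K^n-\frac\dt{|K|}\sum_{\sigma\subset\pd K}|\sigma|\,\F_{K,\sigma},\qquad\text{with}\quad\dt\sum_{\sigma\subset\pd K}|\sigma|\lambda_\sigma\le|K| .
\end{equation}

\begin{theorem}
The scheme \eqref{eq:multi} has the analogues of properties 2, 3 and 5 of Theorem~\ref{th:main}. It leaves the data unchanged if every pair is steady and satisfies $q[\mathbf u_t]=0$, where $\mathbf u_t$ is the tangential velocity. With \eqref{A}, this covers the following hydrostatic equilibria: those whose density is a monotone function of $\varphi$, and those for which $|\rho-\rho(\mathbf x_K)|\le\eps\rho(\mathbf x_K)$ on each segment $[\mathbf x_K,\mathbf x_{K'}]$.
\end{theorem}

\begin{proof}
In Lemmas~\ref{lem:acoustic} and~\ref{lem:entropy}, give $W^a$ the tangential velocity of $W$, and $W^c$ that of $W_L$. The tangential kinetic energies cancel, and the proofs are unchanged. Since $\sum|\sigma|\mathbf n=0$, we have
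\[
W_K^{n+1}=W_K^n+\frac\dt{|K|}\sum_{\sigma\subset\pd K}|\sigma|\lambda_\sigma\big(W^*_{K,\sigma}-W_K^n\big),
\]
which is a convex combination. Properties 2, 3 and 5 follow as in one dimension. For a steady pair with $q[\mathbf u_t]=0$, the proof of Lemma~\ref{lem:wb} gives $W^*_{K,\sigma}=W_K^n$. Finally, a hydrostatic equilibrium restricts to a one-dimensional one on each segment, to which Lemma~\ref{lem:pairs} applies.
\end{proof}

The preservation of general two-dimensional moving equilibria is left open in \cite{BMT}. For point values of equilibria that are not known in advance, it is impossible, even for smooth flows and constant $\varphi$.

\begin{proposition}\label{pr:2d}
Let $\varphi=0$, and fix a state at rest with density $\rho_0$ and pressure $p_0$. Consider a sequence of uniform Cartesian meshes of $\R^2$, each with a scheme that updates the density in conservation form. Assume, for each mesh, that the mass flux at a face
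\begin{itemize}
\item depends only on the cells at most $k$ cells away, for some $k$;
\item equals $\rho\,\mathbf u\cdot\mathbf n$ when these cells carry the same state;
\item is Lipschitz near the state at rest, uniformly over the faces.
\end{itemize}
Then there is a $C^\infty$ steady solution that is preserved on none of the meshes.
\end{proposition}

\begin{proof}
Let $\mathbf e=(e_1,e_2)$ be a unit vector with irrational slope. For every smooth function $g$, the shear flow $\rho=\rho_0$, $p=p_0$, $\mathbf u=g(\mathbf x\cdot\mathbf e^\perp)\,\mathbf e$ is steady.

Fix a mesh and an integer $\ell>k+1$. The numbers $\mathbf x_{ij}\cdot\mathbf e^\perp$ are pairwise distinct. So there is $g\in C_c^\infty(\R)$ such that, for $|i|,|j|\le\ell+k+1$, its value at $\mathbf x_{ij}\cdot\mathbf e^\perp$ is $1$ if $i\le0$ and $0$ if $i>0$. For the profile $\delta g$, let us sum the outgoing mass fluxes over the faces of the block $|i|,|j|\le\ell$. The left side contributes $-(2\ell+1)\rho_0e_1\delta$, and the right side contributes $0$. The top and bottom faces cancel in pairs, except for $O(k)$ pairs near $i=0$, each of which contributes $O(\delta)$ uniformly in $\ell$. For $\ell$ large and all small $\delta>0$, the sum is nonzero, and the flow is not preserved.

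The block may be translated freely, and $g$ may be supported within distance $1$ of the projection of the enlarged block. We can thus choose one such profile for each mesh, with disjoint supports going to infinity. Their sum gives the required solution.
\end{proof}

This does not exclude schemes that are given the equilibrium \cite{LGJZ}, or that preserve discrete approximations of steady flows \cite{ZTR}.

\section{Conclusions}

In one dimension, a single explicit scheme combines consistency, positivity, all fully discrete entropy inequalities, conservation of the total energy, and the exact preservation of all steady solutions with a prescribed piecewise modulus of continuity. The modulus cannot be dispensed with. Some small perturbations at rest are necessarily frozen, and the exact preservation of all moving equilibria does not extend to two dimensions. A single-valued variant preserves all isentropic equilibria and, for the ideal gas, all polytropic ones.

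The scheme is a first-order method, and our convergence statement is conditional, as is usual for systems. We report no numerical experiments and make no claim about higher-order extensions.

\begin{thebibliography}{99}

\bibitem{Artiano} M. Artiano, K. Ricardo, O. Knoth, P. Spichtinger, H. Ranocha. Entropy-stable and well-balanced discontinuous Galerkin methods for the compressible Euler equations in vector-invariant form. arXiv:2610.05820, 2026.

\bibitem{BMT} C. Berthon, V. Michel-Dansac, A. Thomann. Towards a fully well-balanced and entropy-stable scheme for the Euler equations with gravity: preserving isentropic steady solutions. arXiv:2406.15051, 2024.

\bibitem{Bouchut} F. Bouchut. \emph{Nonlinear Stability of Finite Volume Methods for Hyperbolic Conservation Laws and Well-Balanced Schemes for Sources}. Birkh\"auser, 2004.

\bibitem{BTKP} R. Bourgeois, P. Tremblin, S. Kokh, T. Padioleau. Recasting an operator splitting solver into a standard finite volume flux-based algorithm. The case of a Lagrange-Projection-type method for gas dynamics. arXiv:2203.14596, 2022.

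\bibitem{CSS} F. Coquel, K. Saleh, N. Seguin. A robust and entropy-satisfying numerical scheme for fluid flows in discontinuous nozzles. \emph{Math. Models Methods Appl. Sci.} 24, 2014.

\bibitem{DZBK} V. Desveaux, M. Zenk, C. Berthon, C. Klingenberg. A well-balanced scheme to capture non-explicit steady states in the Euler equations with gravity. \emph{Internat. J. Numer. Methods Fluids} 81, 2016.

\bibitem{FMT} C. Farris, M. Maier, E. J. Tovar. Well-balanced second-order approximation of the compressible atmospheric Euler equations. arXiv:2606.19764, 2026.

\bibitem{GK} L. Grosheintz-Laval, R. K\"appeli. Well-balanced finite volume schemes for nearly steady adiabatic flows. arXiv:2006.05960, 2020.

\bibitem{HLL} A. Harten, P. D. Lax, B. van Leer. On upstream differencing and Godunov-type schemes for hyperbolic conservation laws. \emph{SIAM Rev.} 25, 1983.

\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu, A. Weinstein. Nonlinear stability of fluid and plasma equilibria. \emph{Phys. Rep.} 123, 1985.

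\bibitem{KM} R. K\"appeli, S. Mishra. A well-balanced finite volume scheme for the Euler equations with gravitation. The exact preservation of hydrostatic equilibrium with arbitrary entropy stratification. \emph{Astron. Astrophys.} 587, 2016.

\bibitem{LW} P. D. Lax, B. Wendroff. Systems of conservation laws. \emph{Comm. Pure Appl. Math.} 13, 1960.

\bibitem{LGJZ} Y. Liu, W. Guo, Y. Jiang, M. Zhang. Structure-preserving nodal DG method for Euler equations with gravity II: general equilibrium states. arXiv:2507.21948, 2025.

\bibitem{MT} V. Michel-Dansac, A. Thomann. Towards a fully well-balanced and entropy-stable scheme for the Euler equations with gravity: general equations of state. arXiv:2410.19710, 2024.

\bibitem{ZXX} J. Zhang, Y. Xia, Y. Xu. Equilibrium preserving space in discontinuous Galerkin methods for hyperbolic balance laws. arXiv:2402.01131, 2024.

\bibitem{ZTR} M. Ziggaf, D. Torlo, M. Ricchiuto. Arbitrary order stationarity preserving stabilized finite elements for multidimensional nonlinear hyperbolic problems. Application to the Euler equations with gravity. arXiv:2603.23185, 2026.

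\end{thebibliography}

\end{document}
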